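\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\barr}{bar}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tors}{tors}

\begin{document}

\title[Binomial arithmetical rank]{A formula for the binomial arithmetical rank of a lattice ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the least number of binomials that generate a lattice ideal up to radical, for every lattice and over every field. The answer is a sum of finite min--max expressions, one for each face of the associated cone. We apply it to simplicial cones, and we show that every finite set of primes is the set of characteristics in which some toric ideal is a set-theoretic complete intersection on binomials.
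\end{abstract}
\maketitle

\section{Introduction}

Lattice ideals are the binomial ideals that define toric varieties and certain unions of their translates \cite{ES}. The \emph{binomial arithmetical rank} $\barr(I)$ of such an ideal is the least number of binomials in $I$ that generate it up to radical. Criteria for a given set of binomials to have this property were found by S.~Eliahou and R.~Villarreal \cite{EV} and by K.~Eto \cite{Eto}. For positive lattices, A.~Katsabekis, M.~Morales and A.~Thoma \cite[Theorem 3.5]{KMT} expressed the criterion as a covering condition together with a generation condition on each face of a cone. They point out that $\barr(I)$ remains hard to compute, since one binomial can serve several conditions. The ideals with $\barr(I)=\hgt(I)$ were characterized through gluing in \cite{BMT2,MT}. Lower bounds coming from matchings were obtained in \cite{KMT0,KT,K1}, and exact values are known for particular families \cite{BMT1,K1,KMT0,KMT}. We know of no earlier formula or algorithm valid for all lattices. This article gives one.

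Let $K$ be a field of characteristic $p\ge0$, and let $(L,\rho)$ be a partial character on $\Z^m$. Suppose that $L$ is positive; Proposition \ref{p:pos} reduces every lattice to this case. Let $a_1,\dots,a_m$ be the associated vectors and $\sigma$ the cone they span (see Section 2). Write $[m]=\{1,\dots,m\}$. For $E\subset[m]$ let $\sigma_E$ be the cone spanned by the $a_i$ with $i\in E$, and put $L_E=L\cap\Z^E$. For a face $F$ of $\sigma$ put $E_F=\{i: a_i\in F\}$ and $L_F=L_{E_F}$. We call the sets $E_F$ \emph{face sets}.

\begin{definition}\label{d:merge}
Let $F$ be a nonzero face. Let $\C_F$ be the family of all $E\subset E_F$ such that $\sigma_E$ meets the relative interior of $F$, and $E\cap E_G$ is a face set for every proper face $G$ of $F$. Given pairs $(X_1,Y_1),\dots,(X_t,Y_t)$ of subsets of $E_F$, with $t\geq0$, put
\[
\C_0=\C_F,\qquad \C_j=\{E\in\C_{j-1}: X_j\subset E\Leftrightarrow Y_j\subset E\}.
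\]
The pairs are the \emph{steps} of a \emph{merging sequence} $\pi$ of $F$ if, for every $j$, the sets $X_j$ and $Y_j$ are distinct minimal members of $\C_{j-1}$ and $\sigma_{X_j}\cap\sigma_{Y_j}$ meets the relative interior of $F$. We write $t(\pi)=t$, and $s(\pi)$ for the number of minimal members of $\C_t$ other than $E_F$.
\end{definition}

Each step shrinks the family, so there are finitely many merging sequences. They depend only on the geometry of the vectors. The arithmetic of $L$ enters as follows. Let $\Lambda=\Z$ if $p=0$ and $\Lambda=\Z[1/p]$ if $p>0$, and let $\mu(M)$ be the least number of generators of a $\Lambda$-module $M$. Put
\[
Q_F=\Bigl(L_F\Big/\sum_{G\subsetneq F}L_G\Bigr)\otimes\Lambda,\qquad H_j=L_{X_j\cup Y_j}.
\]
For $J\subset[t]$ let $Q_J$ be the quotient of $Q_F$ by the submodule generated by the $H_j$ with $j\in J$. A nonzero $u\in H_j$ \emph{realizes} step $j$ if $\supp u_+\subset X_j$ and $\supp u_-\subset Y_j$. Define $\delta_j(u)=\sum_{i\in X_j}u_ia_i$ for $u\in H_j$. Step $j$ is \emph{glued} if it is realized by a vector $u$ such that $\delta_j(u)$ generates $\delta_j(H_j)$. This is the gluing condition of \cite{Ro,MT}. Finally put
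\[
\omega(J)=|J|+\mu(Q_J)+\varepsilon(J),
\]
where $\varepsilon(J)=1$ if $p=0$, the module $Q_J$ is free, and some step outside $J$ is not glued. In all other cases $\varepsilon(J)=0$.

\medskip
\noindent\textbf{Theorem \ref{t:main}.} \emph{For every positive lattice $L$ and every field $K$,
\[
\barr(I_{L,\rho})=\sum_{F\neq0}\ \min_{\pi}\ \max\Bigl\{t(\pi)+s(\pi),\ \max_{J\subset[t(\pi)]}\omega(J)\Bigr\},
\]
where $F$ runs over the nonzero faces of $\sigma$ and $\pi$ over the merging sequences of $F$.}
\medskip

The first term of the maximum is the cost of the covering condition of \cite{KMT}, and the second is the cost of the generation condition. Every ingredient is computable, although we make no claim of efficiency. The theorem concerns binomial equations only. It does not determine the arithmetical rank with arbitrary polynomials, which in characteristic zero is unknown even for monomial curves in $4$-space (see \cite{K2}).

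In Section 4 we evaluate the formula for all simplicial cones and for all Veronese varieties. We also answer a question raised by M.~Barile \cite{Ba2}: can a toric variety be a set-theoretic complete intersection on binomials in more than one positive characteristic, but not in all? She proved that this is impossible for simplicial varieties of codimension two. We show that it is impossible for simplicial varieties of any codimension, whereas in general every finite set of primes occurs.

\section{Basics on lattice ideals and closed sets}

A partial character is a homomorphism $\rho$ from a sublattice $L\subset\Z^m$ to $K^*$. Write $u=u_+-u_-$ with $u_\pm\in\N^m$ of disjoint supports. The lattice ideal $I_{L,\rho}$ is generated by the binomials $B(u)=x^{u_+}-\rho(u)x^{u_-}$ with $u\in L$, and its height is $\rank L$ \cite{ES}. It is homogeneous for the grading by $\Z^m/L$ and contains no monomial, so each binomial in it is a multiple of some $B(u)$. We say that a finite set $U\subset L$ \emph{defines} $L$ if the $B(u)$ with $u\in U$ generate $I_{L,\rho}$ up to radical. Then $\barr(I_{L,\rho})$ is the least size of a defining set.

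A set $E\subset[m]$ is \emph{$u$-closed} if
\[
\supp u_+\subset E\iff\supp u_-\subset E,
\]
and \emph{$U$-closed} if this holds for all $u\in U$. Intersections of $U$-closed sets are $U$-closed. The next statement is \cite[Theorem 3.5]{KMT}, in a form that does not need positivity.

\begin{proposition}\label{p:crit}
A finite set $U\subset L$ defines $L$ if and only if
\begin{enumerate}
\item[(i)] every $U$-closed set is $L$-closed, and
\item[(ii)] $U\cap L_E$ generates $L_E\otimes\Lambda$ for every $L$-closed set $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
We compare zero sets over the algebraic closure $\overline K$. A point $y$ with support $E$ is a zero of all $B(u)$, $u\in U$, if and only if $E$ is $U$-closed and $y^u=\rho(u)$ for all $u\in U\cap L_E$. Since $\overline K^*$ is divisible, for a $U$-closed $E$ these points form a nonempty coset of $\operatorname{Hom}(\Z^E/\langle U\cap L_E\rangle,\overline K^*)$. The same holds with $L$ in place of $U$. So the zero sets agree exactly when (i) holds and $\operatorname{Hom}(L_E/\langle U\cap L_E\rangle,\overline K^*)$ is trivial for each $L$-closed $E$. The last condition is (ii).
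\end{proof}

In particular $\barr(I_{L,\rho})$ depends only on $L$ and $p$, and we write $\barr(L)$. The lattice is \emph{positive} if $L\cap\N^m=0$. The following reduction parallels the treatment of minimal generators in \cite{CTV}.

\begin{proposition}\label{p:pos}
Let $E_0$ be the union of the supports of the vectors in $L\cap\N^m$. Let $L'$ be the image of $L$ under the map $u\mapsto u'$ that deletes the coordinates in $E_0$. Then $L'$ is positive and $\barr(L)=\rank L_{E_0}+\barr(L')$.
\end{proposition}

\begin{proof}
We may assume $E_0\ne\emptyset$. Choose $w\in L\cap\N^m$ with support $E_0$ and primitive in $L_{E_0}$, and extend it to a basis $W$ of $L_{E_0}$. If $u'\ge0$, then $u+Nw\geq0$ for large $N$, so $u'=0$. Thus $L'$ is positive.

Every $w$-closed set contains $E_0$. A set $E\supset E_0$ is $u$-closed if and only if $E\setminus E_0$ is $u'$-closed, and $L_E/L_{E_0}=L'_{E\setminus E_0}$. In particular $E_0$ is $L$-closed. Now apply Proposition \ref{p:crit}. If $U$ defines $L$, then at least $\rank L_{E_0}$ of its vectors lie in $L_{E_0}$, and the images of the remaining vectors define $L'$. Conversely, $W$ together with lifts of a defining set of $L'$ defines $L$.
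\end{proof}

From now on $L$ is positive. Choose $a_1,\dots,a_m\in\Z^n$, spanning $\Q^n$, whose space of linear relations is $L\otimes\Q$. They are nonzero, and they span a pointed cone $\sigma\subset\Q^n$.

\begin{lemma}\label{l:faces}
The $L$-closed sets are the face sets.
\end{lemma}

\begin{proof}
For $u\in L$ we have $\sum(u_+)_ia_i=\sum(u_-)_ia_i$. Applying a linear form that supports a face $F$ shows that $E_F$ is $u$-closed. Conversely, let $E$ be $L$-closed and let $F$ be the smallest face containing $\sigma_E$. The point $\sum_{i\in E}a_i$ is in the relative interior of $F$, so it equals $\sum_{i\in E_F}c_ia_i$ with all $c_i>0$. A multiple of this relation is a vector $u\in L$ with $\supp u_+\subset E$ and $E_F\setminus E\subset\supp u_-$. Hence $E=E_F$.
\end{proof}

Let $F$ be a nonzero face, and let $\partial_F$ be the union of the lattices $L_G$ over the proper faces $G$ of $F$. Call $E\subset E_F$ \emph{interior} if $\sigma_E$ meets the relative interior of $F$, that is, if $E$ lies in no $E_G$ with $G\subsetneq F$. By Lemma \ref{l:faces}, applied to each $L_G$, the family $\C_F$ consists of the interior $\partial_F$-closed sets. For $U\subset L_F$ let $\C_F(U)$ be the family of its $U$-closed members. Let $b_F$ be the least size of a set $U\subset L_F$ such that
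\begin{equation}\label{e:local}
U\text{ generates }Q_F\qquad\text{and}\qquad\C_F(U)=\{E_F\}.
\end{equation}
Vectors of $\partial_F$ have no effect on \eqref{e:local}.

\begin{proposition}\label{p:sum}
$\barr(L)=\sum_{F\ne0}b_F$.
\end{proposition}

\begin{proof}
The sets $L_F\setminus\partial_F$ partition $L\setminus\{0\}$. For a finite $U\subset L$ put $U_F=U\cap(L_F\setminus\partial_F)$. It suffices to show that $U$ defines $L$ if and only if every $U_F$ satisfies \eqref{e:local}.

Suppose that $U$ defines $L$. By (ii), $U_F$ generates $Q_F$. Let $E\in\C_F(U_F)$. If $u\in U\setminus L_F$, then $E_F$ contains neither $\supp u_+$ nor $\supp u_-$, because $E_F$ is $u$-closed. Hence $E$ is $U$-closed. By (i) it is a face set, and being interior it equals $E_F$.

Conversely, suppose that every $U_F$ satisfies \eqref{e:local}. Then (ii) follows by induction on the dimension of the face. For (i), let $E$ be $U$-closed. We show, again by induction, that every $E\cap E_F$ is a face set. If $E\cap E_F\subset E_G$ for a proper face $G$ of $F$, it equals $E\cap E_G$. Otherwise it belongs to $\C_F(U_F)$, so it equals $E_F$.
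\end{proof}

\section{Minimal radical generation by binomials}

We now compute $b_F$. Replacing $L$ by $L_F$, we assume in the proofs of this section that $F=\sigma$ and $E_F=[m]$, and we write $\C$, $\partial$, $Q$ without the subscript. The first three lemmas describe the minimal members of $\C(U)$ for a finite set $U\subset L$.

\begin{lemma}\label{l:lp}
Let $X\in\C(U)$, and let $\varphi\in\Q^m$ be orthogonal to $U\cup\partial$. Then there is $\psi\in\Q_{\ge0}^X$ such that $\psi\cdot u=\varphi\cdot u$ for all $u\in L_X$, and $\{i\in X:\psi_i=0\}\in\C(U)$.
\end{lemma}

\begin{proof}
The point $z=\sum_{i\in X}a_i$ is interior to $\sigma$. Minimize $\varphi\cdot x$ over the polytope $\{x\in\Q^X_{\ge0}:\sum x_ia_i=z\}$. By linear programming duality there is $c\in\Q^n$ such that the numbers $\psi_i=\varphi_i-c\cdot a_i$, $i\in X$, are nonnegative and vanish on the support of a minimizer. So their zero set $Z$ is interior. Let $u\in U\cup\partial$ and $\supp u_+\subset Z$. Then $u\in L_X$, since $X$ is closed, and $\psi\cdot u_-=\psi\cdot u_+=0$. Thus $\supp u_-\subset Z$. The same argument applies to $-u$.
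\end{proof}

For an interior set $X$, consider the open cone
\[
C(X)=\{v\in L\otimes\R: v_i<0\text{ for all }i\notin X\}.
\]
It is nonempty, by the construction in the proof of Lemma \ref{l:faces}. If $v\in C(X)\cap L$, then the only $v$-closed set containing $X$ is $[m]$.

\begin{lemma}\label{l:rank}
Let $X_1,\dots,X_k$ be the minimal members of $\C(U)$.
\begin{enumerate}
\item[(a)] Each $L_{X_i}$ lies in the $\Q$-span of $U\cup\partial$.
\item[(b)] The quotient of $Q$ by the submodule generated by $U$ has rank at most $k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi$ be orthogonal to $U\cup\partial$, and apply Lemma \ref{l:lp} to $X_i$. Minimality forces $\psi=0$, so $\varphi$ is orthogonal to $L_{X_i}$.

(b) Choose $v_i\in C(X_i)\cap L$. Let $V$ be the space of linear forms on $L\otimes\Q$ that vanish on $U\cup\partial$. By Lemma \ref{l:lp} with $X=[m]$, a nonzero element of $V$ is given by a nonzero vector $\psi\ge0$ that vanishes on some $X_i$. Then $\psi\cdot v_i<0$. So evaluation at $v_1,\dots,v_k$ is an injective map $V\to\Q^k$ whose image misses $(1,\dots,1)$. Hence $\dim V<k$.
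\end{proof}

\begin{lemma}\label{l:ray}
Let $X$ and $Y$ be distinct minimal members of $\C(U)$ such that $\sigma_X\cap\sigma_Y$ meets the interior of $\sigma$. Then $X\cap Y=\emptyset$, and the linear spans of $\sigma_X$ and $\sigma_Y$ meet in a line. The nonzero points of $\sigma$ on this line lie in the relative interiors of $\sigma$, $\sigma_X$ and $\sigma_Y$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a proper face of $\sigma_X$. The set $\{i\in X:a_i\in\Phi\}$ is $(U\cup\partial)$-closed and smaller than $X$, so it is not interior. It therefore lies in $E_G$ for a proper face $G$ of $\sigma$. Being $L_G$-closed, it is a face set. Thus $\Phi$ is a proper face of $\sigma$ and $E_\Phi\subset X$.

It follows that the relative boundary of $\sigma_X$ is the intersection of $\sigma_X$ with the boundary of $\sigma$. Let $W_X$ be the span of $\sigma_X$. A segment from a relative interior point of $\sigma_X$ to a point of $\sigma\cap W_X$ cannot meet the boundary of $\sigma$ before its endpoint. So $\sigma_X=\sigma\cap W_X$. The same statements hold for $Y$.

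The cone $Z=\sigma_X\cap\sigma_Y=\sigma\cap W_X\cap W_Y$ meets the interior of $\sigma$. Hence it spans $W_X\cap W_Y$, and its relative boundary lies in the boundary of $\sigma$. By minimality $X\cap Y$ is not interior, say $X\cap Y\subset E_G$ with $G$ proper. A relative boundary point of $Z$ lies in faces $\Phi,\Phi'$ of $\sigma$ with $E_\Phi\subset X$ and $E_{\Phi'}\subset Y$, and therefore lies in $G$. A pointed cone of dimension at least two is the convex hull of its relative boundary, and $Z\not\subset G$. So $Z$ is a ray, and it meets the boundary of $\sigma$ only at $0$. Finally, $i\in X\cap Y$ would give $0\ne a_i\in Z\cap G$, which is impossible.
\end{proof}

\begin{lemma}\label{l:steps}
Let $\pi$ be a merging sequence and $1\le j\le t(\pi)$.
\begin{enumerate}
\item[(a)] The open cone $C_j$ of vectors in $H_j\otimes\R$ that are positive on $X_j$ and negative on $Y_j$ is nonempty, and $\delta_j(H_j)$ is infinite cyclic.
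\item[(b)] If $u_1,\dots,u_j$ realize the first $j$ steps, then $\C_j=\C(\{u_1,\dots,u_j\})$, and $\ker\delta_j$ lies in the $\Q$-span of $\partial\cup\{u_1,\dots,u_{j-1}\}$.
\end{enumerate}
In particular, if $[j-1]\subset J$, then the image of $\ker\delta_j$ in $Q_J$ is torsion and $\rank Q_{J\cup\{j\}}\ge\rank Q_J-1$.
\end{lemma}

\begin{proof}
By induction the first $j-1$ steps can be realized, and $\C_{j-1}=\C(\{u_1,\dots,u_{j-1}\})$. Lemma \ref{l:ray} then gives (a). A multiple of any element of $\ker\delta_j$ lies in $L_{X_j}+L_{Y_j}$, so Lemma \ref{l:rank}(a) gives the claim about the kernel.

If $u_j$ realizes step $j$, then $\delta_j(u_j)$ is a nonzero point of $\sigma_{X_j}\cap\sigma_{Y_j}$. Hence $\supp(u_j)_+$ is interior. If $E\in\C_{j-1}$ contains this support, then $E\cap X_j\in\C_{j-1}$, and so $X_j\subset E$. Likewise $E$ contains $\supp(u_j)_-$ if and only if it contains $Y_j$. So $\C_j$ consists of the $u_j$-closed members of $\C_{j-1}$.
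\end{proof}

We next need generators with prescribed signs. The following is an integral version of Rado's transversal theorem \cite{Ra}. The use of a spare generator, or of a large power of $p$, to correct signs appears for full configurations in \cite{BMT1} and \cite[Theorem 4.4]{KMT}.

\begin{proposition}\label{p:rado}
Let $M$ be a finitely generated $\Lambda$-module. For $j\in[q]$, let $H_j$ be a lattice with a homomorphism to $M$, and let $C_j\subset H_j\otimes\R$ be a nonempty open cone. For $J\subset[q]$ let $M_J$ be the quotient of $M$ by the submodule generated by the images of the $H_j$, $j\in J$. Assume that
\[
\mu(M_J)\le q-|J|\quad\text{for all }J\subset[q].
\]
If $p=0$, assume also that $\rank M_J<q-|J|$ for all $J\neq[q]$. Then there are $u_j\in H_j\cap C_j$ whose images generate $M$.
\end{proposition}

\begin{proof}
If $q=0$, then $M=0$. By induction it is enough to find $u\in H_q\cap C_q$ such that $M'=M/\Lambda u$, with $H_1,\dots,H_{q-1}$, satisfies the hypotheses.

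For a prime $\ell\ne p$ put $d_\ell(J)=\dim_{\mathbb F_\ell}M_J/\ell M_J$, so that $\mu(M_J)=\max_\ell d_\ell(J)$. Call $J\subset[q-1]$ \emph{$\ell$-critical} if $d_\ell(J)=q-|J|$. Since
\[
d_\ell(J\cup J')+d_\ell(J\cap J')\ge d_\ell(J)+d_\ell(J'),
\]
a union of $\ell$-critical sets is $\ell$-critical. If such sets exist, let $J_\ell$ be the largest. Then $d_\ell(J_\ell\cup\{q\})<d_\ell(J_\ell)$, so the map $H_q\to M_{J_\ell}/\ell M_{J_\ell}$ is nonzero. Call $u$ \emph{$\ell$-good} if it is outside the kernel of this map, or if there is no $\ell$-critical set. If $u$ is $\ell$-good for every $\ell\neq p$, then $\mu(M'_J)\le q-1-|J|$ for all $J\subset[q-1]$.

Let $P$ be the finite set of primes $\ell\neq p$ for which some $M_J$ has $\ell$-torsion, and let $N$ be their product. For $\ell\notin P$, the $\ell$-critical sets are the $J\subset[q-1]$ with $\rank M_J=q-|J|$.

Suppose first that there are no such sets. This is always so when $p=0$. By the Chinese remainder theorem, some coset of $NH_q$ consists of vectors that are good at every prime. It has points in $C_q$ outside any given finite union of proper subspaces. This settles the case $p>0$. For $p=0$ we also need $\rank M'_J<q-1-|J|$ for $J\subsetneq[q-1]$. This can fail only if $\rank M_J=q-1-|J|$. In that case the hypothesis for $J\cup\{q\}$ shows that $H_q\to M_J\otimes\Q$ is nonzero, and we take $u$ outside its kernel.

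Suppose now that such sets exist, so that $p>0$, and let $J_*$ be the largest. The module $M_{J_*}$ is free, and the image of $H_q$ in it is nonzero modulo every prime $\ell\ne p$. By the elementary divisor theorem there is a linear form $\lambda\colon M_{J_*}\to\Lambda$ with $\lambda(H_q)=\Z$. We regard $\lambda$ as a form on $H_q$.

A vector space is not the union of two proper subspaces. So for each $\ell\in P$ there is an $\ell$-good class in $H_q/\ell H_q$ on which $\lambda$ is nonzero, and after scaling $\lambda$ takes the value $1$ on it. Lift these classes to one vector $u_0$, and correct it by an element of $NH_q$ so that $\lambda(u_0)=1$. Every vector of $\pm p^ku_0+N\ker\lambda$ is good at every prime $\ell\neq p$. Choose $x\in C_q$ with $\lambda(x)=\pm1$. For the corresponding sign, these vectors come within a distance of $p^kx$ that is bounded independently of $k$. For large $k$ one of them lies in $C_q$.
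\end{proof}

\begin{theorem}\label{t:main}
Let $L$ be a positive lattice. For a merging sequence $\pi$ put
\[
c(\pi)=\max\Bigl\{t(\pi)+s(\pi),\ \max_{J\subset[t(\pi)]}\omega(J)\Bigr\}.
\]
Then $b_F=\min_\pi c(\pi)$ for every nonzero face $F$, where $\pi$ runs over the merging sequences of $F$. Consequently $\barr(I_{L,\rho})=\sum_{F\ne0}\min_\pi c(\pi)$.
\end{theorem}

\begin{proof}
\emph{The lower bound.} Let $U$ satisfy \eqref{e:local} and have $q=b_F$ elements. None of them is in $\partial$, so $\supp u_+$ and $\supp u_-$ are interior for every $u\in U$.

We build a merging sequence realized by distinct elements $u_1,u_2,\dots$ of $U$. Suppose that $j$ steps have been chosen, and that some $u\in U$ has $\supp u_+\subset X$ and $\supp u_-\subset Y$ for distinct minimal members $X,Y$ of $\C_j$. Then $(X,Y)$ is an allowed next step, and $u$ realizes it. Since $X\cap Y$ is not interior, $X$ is not $u$-closed, so $u$ has not been used before. Continue as long as possible, and let $\pi$ be the resulting sequence, of length $t$.

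A minimal member $X\ne[m]$ of $\C_t$ is not $U$-closed. Hence it contains $\supp u_+$ or $\supp u_-$ for some $u\in U\setminus\{u_1,\dots,u_t\}$. Two distinct minimal members cannot contain the same support, since their intersection is not interior. They cannot contain the two supports of one vector, since the construction has stopped. Therefore $q\ge t+s(\pi)$.

Let $J\subset[t]$. The $q-|J|$ vectors of $U\setminus\{u_j:j\in J\}$ generate $Q_J$, so $q\ge|J|+\mu(Q_J)$. Suppose that equality holds, that $p=0$, and that $Q_J$ is free. Then these vectors are a basis of $Q_J$. For $j\in[t]\setminus J$, the group $Q_J/\langle u_1,\dots,u_{j-1}\rangle$ is free and $u_j$ is part of a basis of it. By Lemma \ref{l:steps}(b), the map from $H_j$ to this group kills $\ker\delta_j$, so it factors through the cyclic group $\delta_j(H_j)$. Hence $\delta_j(u_j)$ generates $\delta_j(H_j)$, and step $j$ is glued. Thus $\varepsilon(J)=0$. In all cases $q\ge\omega(J)$, and so $q\ge c(\pi)$.

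\smallskip
\emph{The upper bound.} Let $\pi$ be a merging sequence, and write $t=t(\pi)$, $s=s(\pi)$, $q=c(\pi)$. For $j\le t$ let $C_j$ be the cone of Lemma \ref{l:steps}. For $t<j\le q$ put $H_j=L$. Take $C_{t+1},\dots,C_{t+s}$ to be the cones $C(X)$ of the minimal members $X\neq[m]$ of $\C_t$, and take the remaining $C_j$ to be $L\otimes\R$.

Suppose that $u_j$ realizes step $j$ for $j\le t$, and that $u_j\in C_j\cap L$ for $j>t$. A member of $\C(\{u_1,\dots,u_q\})$ lies in $\C_t$, so it contains a minimal member of $\C_t$, and therefore it equals $[m]$. It remains to choose such vectors so that they generate $Q$.

Extend the notation $Q_J$ to $J\subset[q]$. If $J\not\subset[t]$, then $Q_J=0$. If $J\subset[t]$, then $\omega(J)\le q$. So $\mu(Q_J)\le q-|J|$ for all $J$. If $p>0$, Proposition \ref{p:rado} finishes the proof.

Let $p=0$ and $q>t$. The family $\C_t$ has $\max\{s,1\}\le q-t$ minimal members. Let $v_1,\dots,v_t$ realize $\pi$. By Lemma \ref{l:rank}(b), $Q/\langle v_1,\dots,v_t\rangle$ has rank less than $q-t$. For $J\subset[t]$, this group maps onto $Q_J/\langle v_j:j\notin J\rangle$. Hence
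\[
\rank Q_J<(t-|J|)+(q-t)=q-|J|.
\]
The same strict inequality is trivial for the other $J\ne[q]$, so Proposition \ref{p:rado} applies again.

Finally let $p=0$ and $q=t$. Call $J\subset[t]$ \emph{tight} if $\rank Q_J=t-|J|$. In that case $Q_J$ is free, because $\mu(Q_J)\le t-|J|$. The set $[t]$ is tight. Let $J_0$ be a minimal tight set. Since $\omega(J_0)\le t$, every step $j\notin J_0$ is glued. For these $j$, let $u_j$ realize step $j$ with $\delta_j(u_j)$ generating $\delta_j(H_j)$.

By the last assertion of Lemma \ref{l:steps} and induction, every set $J_0\cup[j]$ is tight. So for $j\notin J_0$ the group $Q_{J_0\cup[j-1]}$ is free, $\ker\delta_j$ maps to zero in it, and the image of $H_j$ is generated by $u_j$. As $Q_{[t]}=0$, the $u_j$ with $j\notin J_0$ generate $Q_{J_0}$.

Let $M$ be the kernel of $Q\to Q_{J_0}$. For $J\subset J_0$ we have $Q_J\cong M_J\oplus\Z^{t-|J_0|}$. Hence $\mu(M_J)\le|J_0|-|J|$. By the minimality of $J_0$, also $\rank M_J<|J_0|-|J|$ for $J\ne J_0$. Proposition \ref{p:rado} gives vectors $u_j\in H_j\cap C_j$, $j\in J_0$, that generate $M$. Then $u_1,\dots,u_t$ generate $Q$.

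The last statement of the theorem follows from Proposition \ref{p:sum}.
\end{proof}

The formula is effective. The merging sequences are found by linear programming, and the numbers $\mu(Q_J)$ by Smith normal forms. Whether a step is glued is a finite check, because a given vector has only finitely many representations as a nonnegative integer combination of the $a_i$. In many cases the following consequence suffices.

\begin{corollary}\label{c:bounds}
Let $k_F$ be the number of minimal members of $\C_F$ other than $E_F$, and let $r_F=\rank Q_F$.
\begin{enumerate}
\item[(a)] $\max\{\mu(Q_F),\lceil k_F/2\rceil\}\le b_F\le\max\{\mu(Q_F),k_F\}$.
\item[(b)] $b_F=r_F$ if and only if $F$ has a merging sequence $\pi$ with $t(\pi)=r_F$ and $s(\pi)=0$, such that $Q_{[j]}$ is free for $0\le j\le r_F$ and, when $p=0$, every step is glued.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The empty sequence gives the upper bound. A step removes only two minimal members, so $s(\pi)\ge k_F-2t(\pi)$ and $t(\pi)+s(\pi)\ge k_F/2$. Also $\omega(\emptyset)\ge\mu(Q_F)$.

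(b) Write $r=r_F$, $t=t(\pi)$, $s=s(\pi)$. Lemma \ref{l:rank}(b) gives $r-t\le\max\{s,1\}-1$. So $c(\pi)=r$ forces $s=0$ and $t=r$. Then $r-j\le\rank Q_{[j]}\le\mu(Q_{[j]})\le r-j$, so $Q_{[j]}$ is free. If $p=0$, the inequality $\omega(\emptyset)\le r$ shows that all steps are glued.

Conversely, let $\pi$ be as stated. Then $Q_{[r]}$ has rank zero by Lemma \ref{l:rank}(b), so it vanishes, and each step lowers the rank by exactly one. Thus the image of $H_j$ in the free module $Q_{[j-1]}$ spans a cyclic submodule, generated by some $h_j\in H_j$. The $h_j$ generate $Q_F$. Hence $\mu(Q_J)\le r-|J|$ for all $J$, and $c(\pi)=r$.
\end{proof}

\begin{example}
Let $L$ be the lattice of all relations among the vectors $(1,x)$, $x\in\{0,1\}^n$, with $n\geq2$. It defines the Segre embedding of $(\mathbb P^1)^n$. Rays and two-dimensional faces have $b_F=0$. Let $F$ be the cone over a $j$-dimensional face of the cube, with $j\ge2$.

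A member $E$ of $\C_F$ that contains two non-antipodal vertices contains the face they span. Take $x,y\in E$ at maximal distance, and suppose that $x_i=y_i$. As $E$ is interior, some $z\in E$ has $z_i\ne y_i$. The face spanned by $y$ and $z$ then contains a vertex farther from $x$, a contradiction. So the minimal members of $\C_F$ are the $2^{j-1}$ antipodal pairs.

Merge the pair containing $x$ with the pair containing the vertex obtained from $x$ by changing the first coordinate. A member that contains both pairs contains two opposite facets, so it is $E_F$. These merges form a sequence with $t=2^{j-2}$ and $s=0$. For $j\ge3$ we have $Q_F=0$, because the relations of the squares generate $L_F$. So $c(\pi)=2^{j-2}$, which is optimal by Corollary \ref{c:bounds}(a). For $j=2$ one binomial suffices. Therefore, over every field,
\[
\barr(L)=\sum_{j=2}^n\binom nj2^{n-j}2^{j-2}=2^{n-2}(2^n-n-1).
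\]
\end{example}

\section{Applications}

A cone is \emph{simplicial} if its extreme rays are linearly independent. The next theorem extends \cite[Theorem 4.4]{KMT} from full configurations to all simplicial cones, and gives the exact value. Call a face \emph{completely glued} if it satisfies the condition of Corollary \ref{c:bounds}(b).

\begin{theorem}\label{t:simp}
If $\sigma$ is simplicial, then
\[
\barr(I_{L,\rho})=\hgt(I_{L,\rho})+\sum_{F\neq 0}\mu(\tors Q_F)+\eta.
\]
Here $\eta=0$ if $p>0$. If $p=0$, then $\eta$ is the number of nonzero faces $F$ such that $Q_F$ is free and $F$ is not completely glued.
\end{theorem}

\begin{proof}
Let $F$ have dimension $e\geq1$. Let $N_F$ be the set of $i$ with $a_i$ in the relative interior of $F$, and put $X_0=E_F\setminus N_F$. The singletons of $N_F$ belong to $\C_F$, and so does $X_0$ if $e\ge2$.

Suppose that $E\in\C_F$ is disjoint from $N_F$. With each index $i$, the set $E$ contains the face set of the smallest face containing $a_i$. Since $E$ is interior and $F$ is simplicial, these faces together contain every extreme ray of $F$. Hence $E\cap E_G=E_G$ for every proper face $G$ of $F$, that is, $E=X_0$. So the sets just listed are all the minimal members of $\C_F$.

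If $e=1$, then $r_F=|N_F|-1$. If $e\ge2$, then $\partial_F$ generates a subgroup of finite index in $L_{X_0}$ by Lemma \ref{l:rank}(a), and so $r_F=|N_F|$. Thus $\sum_Fr_F=m-n=\rank L$, and $k_F\le r_F+1$. If $Q_F$ has torsion, Corollary \ref{c:bounds}(a) gives $b_F=\mu(Q_F)=r_F+\mu(\tors Q_F)$. If $Q_F$ is free, then $b_F$ is $r_F$ or $r_F+1$, according as $F$ is completely glued or not.

It remains to see that $F$ is completely glued when $p>0$ and $Q_F$ is free. Start from $X_0$, or from one singleton if $e=1$, and merge the other singletons into it one at a time. This sequence has $t=r_F$ and $s=0$. For $j\geq1$ the module $Q_{[j]}=(L_F/L_{X_j\cup Y_j})\otimes\Lambda$ is free, as required.
\end{proof}

\begin{example}\label{x:ver}
Let $L$ be the lattice of all relations among the vectors $a\in\N^n$ with coordinate sum $d\ge2$. It defines the Veronese variety, of codimension $h=\binom{n+d-1}{d}-n$. We claim that
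\[
\barr(L)=\begin{cases}
h&\text{if $p>0$ and $d$ is a power of $p$,}\\[2pt]
h+\binom n3&\text{if $p>0$ and $d$ is not a power of $p$, or if $p=0$, $d=2$,}\\[2pt]
h+\sum_{e=2}^d\binom ne&\text{if $p=0$ and $d\ge3$.}
\end{cases}
\]
The first case is known \cite{Ba1}. For $n=d=3$ we recover the values $7$, $8$, $11$ of \cite[Example 3.7]{KMT}.

Let $F$ be a face of dimension $e\ge2$, with coordinates indexed by $[e]$. Then $\tors Q_F=(L_{X_0}/\langle\partial_F\rangle)\otimes\Lambda$. The vectors supported on $T\subset[e]$ generate the group $M_T$ of elements of $\Z^T$ with coordinate sum divisible by $d$. So $\Z^{X_0}/\langle\partial_F\rangle$ is the colimit of the groups $M_T$ with $T\subsetneq[e]$, and $L_{X_0}/\langle\partial_F\rangle$ is the kernel of the map from this colimit to $M_{[e]}$. The extreme vectors generate a copy of $d\Z^e$ on both sides, and dividing by it does not change the kernel.

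Now $M_T/d\Z^T$ is the group of $1$-chains modulo boundaries of the simplex on $T$, with coefficients in $\Z/d$. So the kernel is the first homology group, with these coefficients, of the boundary of the simplex on $[e]$. It is $\Z/d$ for $e=3$ and zero otherwise.

Let $p=0$ and $e\ne3$. We have $r_F>0$ exactly when $e\le d$. The interior vectors lie on distinct rays. So the last step of a sequence with $s=0$ merges one interior vector with the set of all the other vectors of $F$. For $d\ge3$ this vector is an integer combination of the others but not a nonnegative integer combination, so the step is not glued. For $d=e=2$ the only step is glued. Theorem \ref{t:simp} now gives the claim.
\end{example}

We turn to the dependence on the characteristic. Write $\barr_p(L)$ for the value in characteristic $p$, and let $S(L)$ be the set of primes $p$ with $\barr_p(L)=\rank L$.

\begin{proposition}\label{p:char}
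There is an integer $\beta\le\barr_0(L)$ such that $\barr_p(L)\le\beta$ for all primes $p$, with equality for all but finitely many. Hence $S(L)$ is finite or contains every prime. If $\sigma$ is simplicial, then $S(L)$ is empty, has one element, or contains every prime.
\end{proposition}

\begin{proof}
Let $\beta$ be the value of the formula of Theorem \ref{t:main} with $\Lambda=\Z$ and with $\varepsilon$ omitted. Inverting $p$ cannot increase $\mu(Q_J)$, and it leaves $\mu(Q_J)$ unchanged unless $Q_J$ has $p$-torsion. Only finitely many groups $Q_J$ occur. This proves the first assertion, and the second follows because $\barr_p(L)\ge\rank L$. In the simplicial case, Theorem \ref{t:simp} shows that $p\in S(L)$ if and only if the torsion subgroup of every $L_F/\langle\partial_F\rangle$ is a $p$-group.
\end{proof}

For general cones there is no further restriction, because different merging sequences can be optimal in different characteristics.

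\begin{theorem}
For every finite set $S$ of primes there is a toric ideal that is a set-theoretic complete intersection on binomials in characteristic $p\ge0$ if and only if $p\in S$.
\end{theorem}

\begin{proof}
If $|S|\le1$, use Example \ref{x:ver} with $n=3$ and with $d=6$ or $d\in S$. So let $S=\{p_1,\dots,p_{N-1}\}$ with $N\ge3$. Define $g=(g_1,\dots,g_N)$ by $g_j=\prod_kp_k^{\alpha_{kj}}$, where
\[
\alpha_{kj}=1\ \text{ if }j=k,\qquad\alpha_{kj}=0\ \text{ if }j\equiv k+2\pmod N,\qquad\alpha_{kj}=2\ \text{ otherwise.}
\]
In $\Z^{N+1}$, with basis $e_0,\dots,e_N$, take the vectors
\[
v_j^\pm=g_j(e_0\pm e_j)\quad(1\le j\le N),\qquad w_k^\pm=(v_k^\pm+v_{k+1}^\pm)/p_k\quad(1\le k<N).
\]
Let $L$ be the lattice of all relations among them. Its rank is $3N-3$. The cone $\sigma$ is the cone over a cross-polytope, and each $w_k^\pm$ lies inside a two-dimensional face.

Let $f_1,\dots,f_N$ be the standard basis of $\Q^N$, and put $\gamma_k=(f_k+f_{k+1})/p_k$. For $T\subset[N]$ let $\Gamma_T$ be generated by the $f_j$ with $j\in T$ and the $\gamma_k$ with $k,k+1\in T$. Put $\Gamma=\Gamma_{[N]}$. Since the primes are distinct, $\Gamma/\Z^N=\bigoplus_k\Z/p_k$ and $\Gamma_T=\Gamma\cap\Q^T$.

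The quotient of $\Z^m$ by the $2N-2$ relations $p_kw_k^\pm=v_k^\pm+v_{k+1}^\pm$ is $\Gamma\oplus\Gamma$, with one summand for each sign. The extreme vectors of a proper face are linearly independent. So the lattice of a proper face is generated by those of these relations that it contains. It follows that $b_G=1$ for the $2N-2$ two-dimensional faces containing some $w_k^\pm$, and that $b_G=0$ for the other proper faces. It also follows that
\[
Q_\sigma=\Gamma^0\otimes\Lambda,\qquad\text{where }\Gamma^0=\{y\in\Gamma:g\cdot y=0\}.
\]
Thus $\barr(L)=\rank L$ if and only if $b_\sigma=N-1=r_\sigma$. We use Corollary \ref{c:bounds}(b).

The members of $\C_\sigma$ are the sets that contain some pair $v_j^+,v_j^-$, and that contain $w_k^\pm$ exactly when they contain $v_k^\pm$ and $v_{k+1}^\pm$. The cone of each of them contains the interior point $e_0$. So a merging sequence starts from the partition of $[N]$ into singletons and unites two blocks at each step. If step $j$ unites $T$ and $T'$, then the image of $H_j$ in $\Gamma^0$ is $\Gamma^0\cap(\Gamma_T+\Gamma_{T'})$.

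Suppose that $p\notin S$, and consider a sequence with $s=0$. Its last step unites complementary blocks $T,T'$, and some $k$ has $k$ and $k+1$ in different blocks. All the $H_j$ map into $\Gamma_T+\Gamma_{T'}$. Since $g\cdot\gamma_k\in\Z$ and $\gcd(g_1,\dots,g_N)=1$, the group $\Gamma^0$ meets $\gamma_k+\Z^N$. So the rank zero module $Q_{[N-1]}$ maps onto $\Z/p_k$, and it is not free. Hence $b_\sigma>N-1$.

Suppose that $p=p_k$. Build the block $T_1=\{1,\dots,k\}$ and then the block $T_2=\{k+1,\dots,N\}$, in each case adding elements in increasing order, and finally unite the two. Consider a step before the last, which adds $i+1$ to a block $T$ ending in $i$, and put $B=T\cup\{i+1\}$. No element of $B$ is congruent to $i+2$ modulo $N$. So $p_i$ divides $g\cdot y$ for all $y\in\Gamma_T+\Z f_{i+1}$, while it does not divide $g\cdot\gamma_i$. Therefore
\[
\Gamma^0\cap(\Gamma_T+\Z f_{i+1})=\Gamma^0\cap\Gamma_B=\Gamma^0\cap\Q^B.
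\]
For $j<N-1$, the images of $H_1,\dots,H_j$ thus generate the direct sum of a saturated subgroup of $\Gamma_{T_1}$ and a saturated subgroup of $\Gamma_{T_2}$. Since $p_k$ is a unit of $\Lambda$, we have $\Gamma\otimes\Lambda=(\Gamma_{T_1}\oplus\Gamma_{T_2})\otimes\Lambda$. So $Q_{[j]}$ is free for $j<N-1$, and $Q_{[N-1]}=0$. Hence $b_\sigma=N-1$.
\end{proof}

\end{document}
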